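\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hor}{\mathscr H}
\newcommand{\T}{\mathscr T}
\newcommand{\V}{\mathscr V}
\newcommand{\G}{\mathscr G}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\bs}{\backslash}
\newcommand{\ra}{\rightarrow}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\flow}[1]{{\tt g}^{#1}}
\newcommand{\mBM}{m_{\rm BM}}
\newcommand{\wtmBM}{\wt m_{\rm BM}}
\newcommand{\weakstar}{\overset{*}\rightharpoonup}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\smallo}{\operatorname{o}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\End}{\operatorname{End}}
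\newcommand{\Leb}{\operatorname{Leb}}

\title{Divergent geodesics and pairs of horoballs\\ in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Parkkonen, Paulin and Sayous on
the counting and equidistribution of divergent geodesics in finite volume
negatively curved orbifolds, error terms included. We view a divergent
geodesic as a pair of horoballs, and obtain the theorem from the tensor
square of the classical equidistribution of expanding horospheres. The
only dynamical input is the mixing of the geodesic flow. The same
argument applies to geometrically finite quotients of trees.%
\footnote{{\bf Keywords:} divergent geodesic, horoball, equidistribution,
counting, mixing, negative curvature, trees.~~{\bf AMS codes:} 37D40,
37A25, 53C22, 20E08.}
\end{abstract}

\section{Introduction}
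\label{sec:intro}

Let $M$ be a complete connected Riemannian good orbifold of finite volume
and dimension $n\geq 2$, whose sectional curvature is pinched and at most
$-1$. The {\it divergent geodesics} of $M$ are the locally geodesic lines
that leave every compact subset in both time directions. Parkkonen, Paulin
and Sayous \cite{PPS} counted them and proved that they equidistribute in
the unit tangent bundle $T^1M$. The aim of this note is to derive their
theorem directly from mixing.

For the modular curve, the distribution of divergent geodesics was studied
by David and Shapira \cite{DS}. The proof of the general case has three
layers. In \cite{PPS}, divergent geodesics are truncated to common
perpendiculars between cusp neighbourhoods. The equidistribution of common
perpendiculars is the main result of \cite{PP24}, where each arc is
approximated by two arcs meeting at a given point, and the two halves are
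recombined by slicing and Abel summation. This relies in turn on the
counting theorem of \cite{PP17}, which constructs common perpendiculars
from intersections of dynamical neighbourhoods. These two papers deal with
general convex subsets. For horoballs, an exact change of variables
replaces all three layers, and we use none of these results.

We keep the notation of \cite{PPS}. Let $\pi:T^1M\ra M$ be the footpoint
map, $(\flow t)_{t\in\RR}$ the geodesic flow, $h_M$ its topological
entropy and $\mBM$ its Bowen-Margulis measure. Choose closed Margulis
neighbourhoods $\V_e$ of the ends $e\in\End(M)$, with disjoint interiors.
For $A\geq 0$, the closed $A$-neighbourhood of the complement of their
union is a compact set $M^{\leq A}$.

A divergent geodesic $\ell$, always oriented and taken up to translation
of its parameter, runs from an end $e$ to an end $e'$, and $(e,e')$ is its
{\it type}. Its {\it complexity} $\tau(\ell)$ is the time between its
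first exit from the interior of $\V_e$ and its last entry into the
interior of $\V_{e'}$. We write $v_\ell$ for its tangent vector at the
first of these two times, and $\Leb_\ell(\Phi)=\int_\RR\Phi(\flow t
v_\ell)\,dt$ for $\Phi\in C_c(T^1M)$. In all sums and cardinalities,
$\ell$ is weighted by its {\it multiplicity}, the inverse of the order of
the stabiliser of an oriented lift of $\ell$ in the covering group. For
$\T\subset\End(M)^2$, let $\Div_\T(M)$ be the set of divergent geodesics
with type in $\T$ and positive complexity, and let $\sigma_\T=
\sum_{(e,e')\in\T}\sigma^+_e\otimes\sigma^-_{e'}$, where $\sigma^\pm_e$
are the outer and inner skinning measures of $\V_e$. We denote total
masses by $\|\cdot\|$, and the unit Dirac mass at $x$ by $\Delta_x$.

\medskip
\noindent{\bf Example.} Let $M$ be the modular curve. A nonzero vector
$\pm(p,q)\in\RR^2$ defines the horoball $\{z:|qz-p|^2\leq
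\operatorname{Im}z\}$ of the upper halfplane, and the primitive integral
vectors give the lifts of the standard cusp neighbourhood. A divergent
geodesic is thus an orbit of pairs $(\pm x,\pm y)$ of independent
primitive vectors, with complexity $2\ln|\det(x,y)|$. In this case,
Proposition \ref{prop:horo} (2) below says that the primitive vectors,
suitably rescaled, equidistribute in the plane. Our proof applies this
fact once to $x$ and once to $y$.

\begin{theo}[{\cite[Theo.~1.1]{PPS}}]\label{theo:main}
Assume that $\mBM$ is finite, and let $\T\subset\End(M)^2$ be nonempty.

\smallskip\noindent(1) As $T\ra+\infty$,
\[
\frac{h_M\,\|\mBM\|}{\|\sigma_\T\|\;T\,e^{h_MT}}
\sum_{\ell\in\Div_\T(M):\;\tau(\ell)\leq T}\Leb_\ell
\quad\weakstar\quad\frac{\mBM}{\|\mBM\|}\,.
\]
When $M$ is locally symmetric with exponential decay of correlations,
there is an integer $k$ such that, on every $\Phi\in C^k_c(T^1M)$
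supported in $\pi^{-1}(M^{\leq A})$, the two sides differ by
$\bigO_A(\|\Phi\|_{k,\infty}/T)$, where $\|\cdot\|_{k,\infty}$ is the
Sobolev norm of $W^{k,\infty}$.

\smallskip\noindent(2) As $T\ra+\infty$,
\[
\card\{\ell\in\Div_\T(M):\tau(\ell)\leq T\}\;\sim\;
\frac{\|\sigma_\T\|}{h_M\,\|\mBM\|}\;e^{h_MT}\,.
\]
When $M$ is locally symmetric with exponential decay of correlations, the
two sides differ by $\bigO(e^{(h_M-\kappa)T})$ for some $\kappa>0$.
\end{theo}

Here is the idea. Two horoballs with distinct centres amount to a unit
tangent vector and a real number: the vector by which the line between the
centres leaves the first horoball, and the signed distance between the
horoballs. The space of horoballs carries a natural measure $\nu$ and, for
each end $e$, the counting measure $\omega_e$ of the lifts of $\V_e$.
Under this change of variables (Section \ref{sec:pairs}), the products
\[
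\nu\otimes\nu,\qquad\omega_e\otimes\nu,\qquad\omega_e\otimes\omega_{e'}
\]
give respectively the Bowen-Margulis measure, the skinning measure and the
divergent geodesics of type $(e,e')$. By mixing, the rescalings of
$\omega_e$ converge to a multiple of $\nu$ (Section \ref{sec:horo}).
Rescaling the second factor of $\omega_e\otimes\omega_{e'}$ proves
Assertion (2). Rescaling both factors shows that the vectors $\flow t
v_\ell$ with $T-1<\tau(\ell)\leq T$ equidistribute as soon as $t$ and
$T-t$ are large, and Assertion (1) follows by integrating in $t$ (Section
\ref{sec:proof}).

The ingredients are classical. For the space of horospheres and the
measure $\nu$, see Roblin \cite{Rob}, and for the duality between orbits
in that space and horospheres in $T^1M$, see Ledrappier \cite{Led} and
Maucourant-Schapira \cite{MS}. In the hyperbolic plane, the signed
distance between horoballs is a form of Penner's $\lambda$-length
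\cite{Pen}. The equidistribution of expanding horospheres is due to
Margulis \cite{Mar}, and to Babillot \cite[Theo.~3]{Bab} and Roblin in
this generality, with rates in \cite{PP14}. We include its proof, by their
thickening argument. Counting the two halves of a long geodesic
independently is the principle of \cite{PP24} and \cite[\S 6]{PPS}; see
also Erlandsson-Souto \cite{ES} for arcs between orbit points in
hyperbolic surfaces. Our contribution is to express this principle as an
identity between product measures, which gives both assertions and both
error terms from one estimate.

Section \ref{sec:tree} shows that the argument also proves the following
result, whose notation is explained there. We do not treat its refinements
in \cite[Theo.~6.1]{PPS} (error terms for trees, and even length
spectrum).

\begin{theo}[{\cite[Theo.~1.2]{PPS}}]\label{theo:tree}
Let $X$ be a uniform simplicial tree with all degrees at least $3$, and
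let $\Ga$ be a geometrically finite lattice of $X$ with length spectrum
$\ZZ$ and critical exponent $\delta$. Let $M=\Ga\bs X$ and let
$\T\subset\End(M)^2$ be nonempty. As the integer $N$ tends to $+\infty$,
we have on $\Ga\bs\G X$
\[
\frac{(1-e^{-\delta})\,\|\mBM\|}{\|\sigma_\T\|\;N\,e^{\delta N}}
\sum_{\ell\in\Div_\T(M):\;\tau(\ell)\leq N}\Leb_\ell
\quad\weakstar\quad\frac{\mBM}{\|\mBM\|}\,.
\]
\end{theo}

\section{Background on negative curvature}
\label{sec:background}

This section contains definitions and standard facts, for which we refer
to \cite{Rob,BPP}. Until Section \ref{sec:tree}, $M$ is as in Theorem
\ref{theo:main}. Write $M=\Ga\bs X$, with $X$ a simply connected manifold
and $\Ga$ a discrete group of isometries, and fix $o\in X$. Since $\mBM$
is finite, the critical exponent $\delta>0$ of $\Ga$ is equal to $h_M$
\cite{OP,DT}.

We identify functions on $T^1M$ with $\Ga$-invariant functions on $T^1X$.
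For $F\in C_c(T^1X)$, let $F^\Ga=\sum_{\ga\in\Ga}F\circ\ga$. A
$\Ga$-invariant locally finite measure $\wt\lambda$ on $T^1X$ induces the
measure $\lambda$ on $T^1M$ characterised by $\lambda(F^\Ga)=
\wt\lambda(F)$. As $\Ga$ acts properly, we may fix a smooth function
$\chi:T^1X\ra[0,1]$ with $\sum_\ga\chi\circ\ga=1$, whose support is
compact above each compact subset of $T^1M$. Then $\Phi=(\chi\Phi)^\Ga$
for every $\Phi\in C_c(T^1M)$. For each $A\geq 0$, we also fix a smooth
nonnegative $\Psi_A\in C_c(T^1M)$ equal to $1$ on $\pi^{-1}(M^{\leq A})$.

A vector $v\in T^1X$ has endpoints $v_\pm\in\partial_\infty X$ and two
{\it Busemann functions}
\[
b^\pm_v:x\mapsto\lim_{t\ra+\infty}d(x,\pi(\flow{\pm t}v))-t\,,
\qquad\text{which satisfy}\qquad b^\pm_{\flow tv}=b^\pm_v\pm t\,.
\]
Let $\Hor$ be the set of all Busemann functions. An element $b\in\Hor$
represents the horoball $\{b\leq 0\}$. It is determined by the centre
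$\xi\in\partial_\infty X$ of this horoball and by $s=b(o)$, so that
$\Hor=\partial_\infty X\times\RR$. The map $v\mapsto(b^-_v,v_+)$ is a form
of {\it Hopf's parametrisation}. It is a homeomorphism from $T^1X$ onto
the open set of pairs $(b,\eta)$ such that $\eta$ is not the centre of
$b$. The map $v\mapsto(\pi(v),v_+)$ is a homeomorphism onto
$X\times\partial_\infty X$.

Let $\mu$ be the Patterson-Sullivan measure of $\Ga$ seen from $o$. It has
full support in $\partial_\infty X$, as $M$ has finite volume. The measure
$\mBM$ is induced by
\[
d\wtmBM(v)=e^{\delta\,(b^-_v(o)+b^+_v(o))}\,d\mu(v_-)\,d\mu(v_+)\,ds\,,
\]
where $ds$ is the length along the orbits of the flow. The outer unit
normal bundle of the horoball $\{b\leq 0\}$ is $W_b=\{v:b^-_v=b\}$, and
its {\it skinning measure} is
\[
d\wt\sigma_b(v)=e^{\delta\,b^+_v(o)}\,d\mu(v_+)\,.
\]
We endow $\Hor$ with the measure $d\nu(\xi,s)=e^{\delta s}\,d\mu(\xi)\,ds$.
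Since $b^-_v(o)$ varies at unit speed along each orbit, these definitions
give
\begin{equation}\label{eq:disint}
\wtmBM=\int_{\Hor}\wt\sigma_b\;d\nu(b)\,.
\end{equation}

Since $\mBM$ is finite and $M$ has a cusp, $\mBM$ is mixing, by
\cite[Theo.~1]{Bab} and \cite{Dal} (see also \cite[\S 4.2]{BPP}). Thus,
for $F\in C_c(T^1X)$ and $\Phi\in C_c(T^1M)$, with $\Phi^0=\Phi-
\mBM(\Phi)/\|\mBM\|$, we have
\begin{equation}\label{eq:mix}
\wtmBM(F\cdot\Phi^0\circ\flow t)=\mBM(F^\Ga\cdot\Phi^0\circ\flow t)
\;\underset{t\ra+\infty}{\longrightarrow}\;0\,.
\end{equation}

We call {\it effective case} the case when $M$ is locally symmetric with
exponential decay of correlations. The latter means that, for some $k\geq
1$ and $\kappa>0$, the correlation of two functions in $C^k_c(T^1M)$ at
time $t\geq 0$ is bounded by a constant times $e^{-\kappa t}$ times the
product of their $W^{k,2}$-norms. Write $\|\cdot\|_k=
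\|\cdot\|_{k,\infty}$. As the volume is finite, the quantity in Equation
\eqref{eq:mix} is then
\begin{equation}\label{eq:expmix}
\bigO(e^{-\kappa t}\,\|F\|_k\,\|\Phi\|_k)
\end{equation}
when $F$ is supported in a fixed compact set. In the effective case, $X$
is a symmetric space. Hence $\partial_\infty X$ is a smooth manifold,
$\mu$ has a smooth positive density, the maps $v\mapsto b^\pm_v$ are
smooth, and the two homeomorphisms above are diffeomorphisms.

In the effective estimates below, test functions are of class $C^k$ and
supported in fixed compact sets, on which the implied constants may depend.
The integer $k$ is never changed. We decrease $\kappa$ finitely many
times, independently of these compact sets, and we assume $\kappa<\delta$.

\section{Divergent geodesics and pairs of horoballs}
\label{sec:pairs}

We recall the structure of the ends of $M$ (see \cite{Bow}). There are
finitely many of them. The preimage of $\V_e$ in $X$ is the union of the
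horoballs $\{b\leq 0\}$, for $b$ in a $\Ga$-orbit $\Hor_e\subset\Hor$. All
these horoballs have distinct centres and disjoint interiors, and they
form a locally finite family, so that
\begin{equation}\label{eq:locfin}
\{b\in\Hor_e:b(o)\leq R\}\text{ is finite for every }R\in\RR\,.
\end{equation}
A geodesic ray of $X$ projects to a ray converging to $e$ if and only if
it ends at the centre of an element of $\Hor_e$.

Let $\omega_e=\sum_{b\in\Hor_e}\Delta_b$. The outer skinning measure
$\sigma_e=\sigma^+_e$ is induced by $\wt\sigma_e=\sum_{b\in\Hor_e}
\wt\sigma_b$. It is nonzero, and it is finite since it is supported in
$\pi^{-1}(M^{\leq 0})$. The inner one $\sigma_e^-$ is its image by
$v\mapsto -v$, hence has the same mass. We put
\[
c_e=\frac{\|\sigma_e\|}{\|\mBM\|}\,.
\]
For the rest of the paper, we fix two ends $e,e'$, possibly equal. We
denote by $D$ the set of all divergent geodesics of type $(e,e')$,
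including those of complexity $0$.

Consider the $\Ga$-equivariant map
\[
\Theta:T^1X\times\RR\ra\Hor\times\Hor,\qquad
(v,r)\mapsto(b^-_v,\;b^+_v+r)\,.
\]
By Hopf's parametrisation, it is a homeomorphism (a diffeomorphism in the
effective case) onto the open set of pairs $(b,b')$ with distinct centres.
If $\Theta(v,r)=(b,b')$, then the line from the centre of $b$ to the
centre of $b'$ leaves $\{b\leq 0\}$ with tangent vector $v$, and enters
$\{b'\leq 0\}$ at time $r$ later.

For measures $\omega,\omega'$ on $\Hor$, let $\omega*\omega'$ be the
pullback of $\omega\otimes\omega'$ by $\Theta$. For $t\in\RR$, define the
{\it rescaled measure} $\omega^t$ by
\[
\omega^t(f)=e^{-\delta t}\int_\Hor f(b-t)\,d\omega(b)\,.
\]
Note that $\nu^t=\nu$.

\begin{lemm}\label{lem:dict}
For all $t,T\in\RR$, we have
\begin{align}
\nu*\nu&=\wtmBM\otimes e^{\delta r}dr\,,\label{eq:nunu}\\
\omega_e^t*\nu&=(\flow t)_*\wt\sigma_e\otimes e^{\delta r}dr\,.
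\label{eq:omnu}
\end{align}
Moreover, if $F\in C_c(T^1X)$ and if $\theta:\RR\ra\RR$ is bounded and
Borel with compact support, then
\begin{equation}\label{eq:omom}
(\omega_e^t*\omega_{e'}^{T-t})(F\otimes\theta)=e^{-\delta T}
\sum_{\ell\in D}F^\Ga(\flow tv_\ell)\;\theta(\tau(\ell)-T)\,.
\end{equation}
\end{lemm}

\begin{proof}
The element $b'=b^+_v+r$ has coordinates $(v_+,\,b^+_v(o)+r)$ in $\Hor$.
Therefore $\Delta_b*\nu=\wt\sigma_b\otimes e^{\delta r}dr$. Integrating in
$b$ against $\nu$ gives Equation \eqref{eq:nunu}, by Equation
\eqref{eq:disint}. Summing over $\Hor_e$ gives Equation \eqref{eq:omnu}
for $t=0$.

The pairs in $\Hor_e\times\Hor_{e'}$ with distinct centres correspond
equivariantly to the oriented lifts of the elements $\ell\in D$, and
$\Theta^{-1}$ maps such a pair to $(\wt v_\ell,\tau(\ell))$, where $\wt
v_\ell$ lifts $v_\ell$. Grouping these pairs into $\Ga$-orbits gives
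Equation \eqref{eq:omom} for $t=T=0$. Indeed, the sum defining $F^\Ga$
counts each point of an orbit as many times as the order of its
stabiliser, which the multiplicity compensates.

Finally, if $\Theta(v,r)=(b,b')$, then $\Theta(\flow tv,\,r-T)=
(b-t,\,b'-(T-t))$. Hence $\omega^t*(\omega')^{T-t}$ is $e^{-\delta T}$
times the image of $\omega*\omega'$ by $(v,r)\mapsto(\flow tv,r-T)$. This
gives Equation \eqref{eq:omom} in general, and also Equation
\eqref{eq:omnu}, by taking $T=0$ and using $\nu^{-t}=\nu$.
\end{proof}

\section{Equidistribution of horoballs}
\label{sec:horo}

The following classical result is the only place where mixing is used.

\begin{prop}\label{prop:horo}
Let $\Phi\in C_c(T^1M)$ and $f\in C_c(\Hor)$. As $t\ra+\infty$, we have

\smallskip\noindent(1) $\sigma_e(\Phi\circ\flow t)\ra c_e\,\mBM(\Phi)$,

\smallskip\noindent(2) $\omega_e^t(f)\ra c_e\,\nu(f)$.

\smallskip\noindent In the effective case, the errors for $t\geq 0$ are
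$\bigO(e^{-\kappa t}\|\Phi\|_k)$ and $\bigO(e^{-\kappa t}\|f\|_k)$.
\end{prop}

\begin{proof}
(1) Let $F=\chi\Psi_0$ and $u_t(b)=\wt\sigma_b(F\cdot\Phi^0\circ\flow t)$
for $b\in\Hor$. Since $F^\Ga=1$ on the support of $\sigma_e$, we have
\[
\sigma_e(\Phi\circ\flow t)-c_e\,\mBM(\Phi)
=\sigma_e(\Phi^0\circ\flow t)=\sum_{b\in\Hor_e}u_t(b)\,.
\]
Only the finitely many $b\in\Hor_e$ such that $W_b$ meets the support of
$F$ contribute. We fix one of them, and prove that $u_t(b)\ra 0$.

\medskip\noindent{\bf Step 1. } The family $(u_t)_{t\geq 0}$ is
equicontinuous at $b$.

\smallskip
With $w$ the inverse of Hopf's parametrisation, we have
\[
u_t(b')=\int J(b',\eta)\;\Phi^0(\flow tw(b',\eta))\;d\mu(\eta)\,,
\]
where $J(b',\eta)$ is the value of $F(v)\,e^{\delta\,b_v^+(o)}$ at
$v=w(b',\eta)$. The function $J$ is independent of $t$, continuous, and
compactly supported in the domain of $w$. Hence, if $b'$ is close to $b$,
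then $J(b',\cdot)$ is uniformly close to $J(b,\cdot)$ and, wherever one of
them is nonzero, the footpoints of $w(b',\eta)$ and $w(b,\eta)$ are
uniformly close. These two vectors have the same positive endpoint. By
convexity, the distance between their footpoints does not increase under
$\flow t$ for $t\geq 0$. Lastly, in the coordinates $(\pi(v),v_+)$, the
function $\Phi$ is continuous in the first variable uniformly on
$X\times\partial_\infty X$, since it is $\Ga$-invariant with compact
support modulo $\Ga$. This proves Step 1.

In the effective case, $J$ and $w$ are smooth and $\Phi$ is
$\bigO(\|\Phi\|_1)$-Lipschitz in the footpoint. For any fixed Riemannian
distance on $\Hor$, the same argument then gives $u_t(b')-u_t(b)=
\bigO(d(b,b')\,\|\Phi\|_1)$ for $b'$ near $b$, uniformly in $t\geq 0$.

\medskip\noindent{\bf Step 2. } The averages of $u_t$ near $b$ tend to $0$.

\smallskip
As $\nu$ has full support, there is a nonnegative $f_\epsilon\in
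C_c(\Hor)$, supported in the $\epsilon$-ball around $b$, with
$\nu(f_\epsilon)=1$. Let $F_\epsilon(v)=f_\epsilon(b^-_v)\,F(v)$. By
Equations \eqref{eq:disint} and \eqref{eq:mix},
\[
\nu(f_\epsilon\,u_t)=\wtmBM(F_\epsilon\cdot\Phi^0\circ\flow t)
\;\underset{t\ra+\infty}{\longrightarrow}\;0\,.
\]

By Step 1, the left hand side tends to $u_t(b)$ as $\epsilon\ra 0$,
uniformly in $t\geq 0$. Therefore $u_t(b)\ra 0$. In the effective case,
$\nu$ has a smooth positive density on the $n$-dimensional manifold
$\Hor$, so we may take $\|f_\epsilon\|_k=\bigO(\epsilon^{-n-k})$. By
Equation \eqref{eq:expmix},
\[
u_t(b)=\bigO\big((\epsilon+\epsilon^{-n-k}e^{-\kappa t})\,
\|\Phi\|_k\big)\,,
\]
and we take for $\epsilon$ a small fixed multiple of
$e^{-\kappa t/(n+k+1)}$.

\medskip\noindent(2) Using a fixed partition of unity on $\partial_\infty
X$, we may assume that the centres of the elements of the support of $f$
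lie in a fixed proper closed subset of $\partial_\infty X$. Fix $f'\in
C_c(\Hor)$, smooth in the effective case, with $\nu(f')=1$ and such that
no element of its support is centred in that subset. Then $G=(f\otimes
f')\circ\Theta$ has compact support. Let $F=\int_\RR G(\cdot,r)\,
e^{\delta r}dr$ and $\Phi=F^\Ga$. Equations \eqref{eq:omnu} and
\eqref{eq:nunu} give
\[
\omega_e^t(f)=(\omega_e^t*\nu)(G)=\sigma_e(\Phi\circ\flow t)
\qquad\text{and}\qquad\nu(f)=(\nu*\nu)(G)=\mBM(\Phi)\,.
\]
Hence (2) follows from (1). So does its error term, since $\Phi$ is
supported in a fixed compact set and $\|\Phi\|_k=\bigO(\|f\|_k)$.
\end{proof}

By Equation \eqref{eq:locfin} and Proposition \ref{prop:horo} (2), for
every compact subset $K$ of $\Hor$,
\begin{equation}\label{eq:bounded}
t\mapsto\omega_e^t(K)\text{ is bounded on }\RR\text{ and vanishes near }
-\infty\,.
\end{equation}

\section{Equidistribution of divergent geodesics}
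\label{sec:proof}

Let $\Phi\in C_c(T^1M)$ be supported in $\pi^{-1}(M^{\leq A})$. For
$t,T\in\RR$, let
\[
Z_\Phi(t,T)=e^{-\delta T}\sum_{\ell\in D:\;T-1<\tau(\ell)\leq T}
\Phi(\flow tv_\ell)\,,\qquad\text{and let}\qquad
a=\int_{-1}^0e^{\delta r}dr=\frac{1-e^{-\delta}}{\delta}\,.
\]
Both assertions of Theorem \ref{theo:main} come from the following
estimate.

\begin{prop}\label{prop:slice}
(1) There is $C=C(A)$ such that $|Z_\Phi(t,T)|\leq C\,\|\Phi\|_\infty$,
and $Z_\Phi(t,T)=0$ unless $-C\leq t\leq T+C$.

\smallskip\noindent(2) As $T-t\ra+\infty$, uniformly in $t\in\RR$, we have
\[
Z_\Phi(t,T)=a\,c_{e'}\,\sigma_e(\Phi\circ\flow t)+\smallo(1)\,.
\]
In the effective case, the error for $T\geq t$ is
$\bigO_A(e^{-\kappa(T-t)}\|\Phi\|_k)$.
\end{prop}

\begin{proof}
Let $F=\chi\Phi$. Its support lies in a compact set $L$ that depends only
on $A$. Choose a compact set $K\subset\Hor$ with $\Theta(L\times[-2,1])
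\subset K\times K$. By Equation \eqref{eq:omom},
\begin{equation}\label{eq:Z}
Z_\Phi(t,T)=(\omega_e^t*\omega_{e'}^{T-t})(F\otimes{\bf 1}_{]-1,0]})\,.
\end{equation}
Thus $|Z_\Phi(t,T)|\leq\|\Phi\|_\infty\;\omega_e^t(K)\;
\omega_{e'}^{T-t}(K)$, and (1) follows from Equation \eqref{eq:bounded}.

To prove (2), we may assume that $\Phi\geq 0$, by writing $\Phi$ as the
difference of $\Phi+\|\Phi\|_\infty\Psi_A$ and $\|\Phi\|_\infty\Psi_A$ and
enlarging $A$. Let $\theta$ be a smooth function supported in $[-2,1]$.
Let $G=(F\otimes\theta)\circ\Theta^{-1}$, extended by $0$ to a continuous
function on $\Hor\times\Hor$. The functions $G(b,\cdot)$ for $b\in K$ are
supported in $K$ and form a compact family for the uniform norm. By
Proposition \ref{prop:horo} (2) and Equation \eqref{eq:bounded}, we
therefore have
\[
\omega_{e'}^{T-t}(G(b,\cdot))=c_{e'}\,\nu(G(b,\cdot))+\smallo(1)
\]
as $T-t\ra+\infty$, uniformly in $b\in K$. We integrate this against
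$\omega_e^t$, whose mass on $K$ is bounded. By Equation \eqref{eq:omnu},
we obtain, uniformly in $t$,
\begin{equation}\label{eq:smooth}
(\omega_e^t*\omega_{e'}^{T-t})(F\otimes\theta)
=c_{e'}\,\sigma_e(\Phi\circ\flow t)\int_\RR\theta(r)\,e^{\delta r}dr
+\smallo(1)\,.
\end{equation}
In the effective case, the error in these two formulas is
$\bigO(e^{-\kappa(T-t)}\|\Phi\|_k\|\theta\|_k)$, since $\|G\|_k=
\bigO(\|\Phi\|_k\|\theta\|_k)$.

For $0<\epsilon\leq\frac14$, choose smooth functions $0\leq\theta^-\leq
{\bf 1}_{]-1,0]}\leq\theta^+\leq 1$ that agree outside the
$\epsilon$-neighbourhood of $\{-1,0\}$, with $\|\theta^\pm\|_k=
\bigO(\epsilon^{-k})$. We have $\int\theta^\pm(r)\,e^{\delta r}dr=
a+\bigO(\epsilon)$ and $\sigma_e(\Phi\circ\flow t)\leq\|\sigma_e\|\,
\|\Phi\|_\infty$. Since $F\geq 0$, Equations \eqref{eq:Z} and
\eqref{eq:smooth} for $\theta^\pm$ give
\[
Z_\Phi(t,T)-a\,c_{e'}\,\sigma_e(\Phi\circ\flow t)
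=\bigO(\epsilon\,\|\Phi\|_\infty)+\smallo(1)\,,
\]
and we let $\epsilon\ra 0$. In the effective case, the right hand side is
$\bigO\big((\epsilon+\epsilon^{-k}e^{-\kappa(T-t)})\|\Phi\|_k\big)$, and
we take $\epsilon=\frac14e^{-\kappa(T-t)/(k+1)}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo:main}. }
By a finite summation, we may assume that $\T=\{(e,e')\}$, so that
$\|\sigma_\T\|=\|\sigma_e\|\,\|\sigma_{e'}\|$. We may also replace
$\Div_\T(M)$ by $D$. Indeed, by Proposition \ref{prop:slice} (1) with
$T=0$, the geodesics of complexity $0$ contribute $\bigO(1)$ to the count
and $\bigO_A(\|\Phi\|_\infty)$ to the sum of the $\Leb_\ell(\Phi)$. We cut
the range $[0,T]$ of complexities along the intervals $]T-j-1,T-j]$, for
the integers $j$ with $0\leq j\leq T$.

\medskip\noindent(2) The function $\Psi_0$ is equal to $1$ on the support
of $\sigma_e$, and at every $v_\ell$. By Proposition \ref{prop:slice} with
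$t=0$, we have $Z_{\Psi_0}(0,T)=a\,c_{e'}\|\sigma_e\|+\smallo(1)$. Hence,
by dominated convergence,
\[
e^{-\delta T}\card\{\ell\in D:\tau(\ell)\leq T\}
=\sum_{0\leq j\leq T}e^{-\delta j}\,Z_{\Psi_0}(0,T-j)
\;\underset{T\ra+\infty}{\longrightarrow}\;
\frac{a\,c_{e'}\|\sigma_e\|}{1-e^{-\delta}}
=\frac{\|\sigma_\T\|}{\delta\,\|\mBM\|}\,.
\]
In the effective case, since $\kappa<\delta$, the error is
\[
\bigO\Big(e^{-\delta T}+\sum_{0\leq j\leq T}e^{-\delta j}
e^{-\kappa(T-j)}\Big)=\bigO(e^{-\kappa T})\,.
\]

\noindent(1) By Propositions \ref{prop:slice} and \ref{prop:horo} (1),
there is a bounded nonincreasing function $\rho$ on $[0,+\infty[\,$,
tending to $0$ at infinity, such that
\[
\big|\,Z_\Phi(t,T)-a\,c_e\,c_{e'}\,\mBM(\Phi)\,\big|\leq
\rho(t)+\rho(T-t)\qquad\text{for }0\leq t\leq T\,.
\]
In the effective case, we may take $\rho(t)=\bigO_A(\|\Phi\|_k)\,
e^{-\kappa t}$. The nondecreasing function $R(T)=\|\Phi\|_\infty+
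\int_0^T\rho$ is $\smallo(T)$ in general, and $\bigO_A(\|\Phi\|_k)$ in the
effective case. Integrating in $t$, and using Proposition \ref{prop:slice}
(1) outside $[0,T]$, we get for all $T\geq 0$
\[
e^{-\delta T}\sum_{\ell\in D:\;T-1<\tau(\ell)\leq T}\Leb_\ell(\Phi)
=\int_\RR Z_\Phi(t,T)\,dt
=a\,c_e\,c_{e'}\,\mBM(\Phi)\,T+\bigO_A(R(T))\,.
\]
Since $\sum_{0\leq j\leq T}(T-j)\,e^{-\delta j}=\frac{T}{1-e^{-\delta}}+
\bigO(1)$, summing over the intervals gives
\begin{equation}\label{eq:final}
e^{-\delta T}\sum_{\ell\in D:\;\tau(\ell)\leq T}\Leb_\ell(\Phi)
=\frac{a}{1-e^{-\delta}}\;\frac{\|\sigma_\T\|}{\|\mBM\|^2}\;\mBM(\Phi)\;T
+\bigO_A(R(T))\,.
\end{equation}
As $\frac{a}{1-e^{-\delta}}=\frac1\delta$ and $\delta=h_M$, dividing by
$T$ proves Assertion (1) with its error term.\qed

\section{Divergent geodesics in geometrically finite tree quotients}
\label{sec:tree}

Let $X$ and $\Ga$ be as in Theorem \ref{theo:tree}, with $\Ga$ acting
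without inversion, and let $o$ be a vertex. The role of $T^1X$ is played
by the space $\G X$ of geodesic lines $v:\RR\ra X$ such that $v(0)$ is a
vertex, with its discrete time flow $(\flow t)_{t\in\ZZ}$. The space
$\Hor=\partial_\infty X\times\ZZ$ consists of the Busemann functions with
integral values on the vertices. The parameters $r,s,t,T$ are integers,
and the Lebesgue measure of $\RR$ is replaced by the counting measure of
$\ZZ$, in particular in the definitions of $\Leb_\ell$, $\nu$ and
$\wtmBM$. An outer normal ray to a horoball is identified with the unique
line that extends it and comes from the centre of the horoball. This does
not change the masses of the skinning measures.

We use two known facts. By geometrical finiteness \cite{Pau}, the ends of
$M$ are described by orbits $\Hor_e$ exactly as in the first paragraph of
Section \ref{sec:pairs}, and the sets $M^{\leq A}$ are compact. By
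\cite[Prop.~4.16 (3) and 4.17]{BPP}, the measure $\mBM$ is finite, and it
is mixing since the length spectrum is $\ZZ$.

\medskip
\noindent{\bf Proof of Theorem \ref{theo:tree}. }
Lemma \ref{lem:dict} holds with the same proof. So do the convergence
statements of Sections \ref{sec:horo} and \ref{sec:proof}, with continuous
functions instead of smooth ones, after two changes.

The first one is in Step 1 of the proof of Proposition \ref{prop:horo}.
Given $p\geq 0$, if $b'$ is close enough to $b$, then the lines
$w(b',\eta)$ and $w(b,\eta)$ agree on $[-p,+\infty[$ for every $\eta$ that
contributes to the integrals. The same then holds for their images by
$\flow t$, for all $t\geq 0$. Since $\Phi$ is continuous, $\Ga$-invariant
and compactly supported modulo $\Ga$, its values on two lines that agree
on $[-p,p]$ are uniformly close when $p$ is large. The equicontinuity
follows.

The second one is that $]-1,0]\cap\ZZ=\{0\}$. Hence $a=1$, and Proposition
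\ref{prop:slice} (2) is Equation \eqref{eq:smooth} for $\theta=
{\bf 1}_{\{0\}}$. Equation \eqref{eq:final} with $a=1$ and $T=N$ is the
required statement.\qed

\end{document}
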